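\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\newcommand{\Ett}{{\tt E}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\ux}{\underline{x}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{On the Failure of the Hadamard Condition for\\
S-J States on Ultrastatic Slabs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fewster and Verch proved that the S-J state of a massive scalar field on an
ultrastatic slab $(-\tau,\tau)\times\Sigma$, with $\Sigma$ compact, is Hadamard
at most for a set of $\tau$ of measure zero. We give a short proof, which
consists of Bessel's inequality on one Cauchy surface and an estimate for the
length of a periodic set. By a separate elementary argument we show that the
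exceptional values of $\tau$ lie in a single arithmetic progression, and that
for a given spatial geometry they can occur for at most one mass. This is
sharp: on the round $3$-sphere there is one mass at which an infinite
progression of slabs carry Hadamard S-J states.
\end{abstract}

\section{Introduction}

A quantum field on a curved spacetime usually has no symmetry with which to
select a vacuum, and any other rule for selecting one has to be tested. The
usual test is the Hadamard condition, which fixes the singularities of the
two-point function and underlies the renormalization of the stress-energy
tensor. Afshordi, Aslanbeigi and Sorkin~\cite{AAS}, following work on causal
sets~\cite{Johnston,Sorkin}, proposed the following rule: regard the commutator
function as a self-adjoint operator on the square-integrable functions on
spacetime, and take its positive part as the two-point function. The result is
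called the S-J state.

Fewster and Verch~\cite[Theorem~4.2]{FV12} showed that, on an ultrastatic slab
$(-\tau,\tau)\times\Sigma$ with compact spatial section, this state fails the
test for almost every $\tau$. They find the eigenvectors of the commutator,
assemble its positive part and subtract the ground state two-point function. A
derivative of the difference is then realized as a Hilbert--Schmidt operator on
a smaller slab and diagonalized in its turn. The asymptotics of the eigenvalues
show that the Hadamard condition requires $\sin 2\omega_j\tau\to0$, where the
$\omega_j$ are the mode frequencies. Dominated convergence and the
Riemann--Lebesgue lemma finally confine $\tau$ to a null set. The argument is
reviewed in~\cite{Fewster18}. The only other route known to us passes through
the fluctuations of Wick squares~\cite{FV13}, and takes both the computation of
the state and the final step from~\cite{FV12}.

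In this paper we give a simpler proof. From~\cite{FV12} we keep the separation
of variables, the comparison with the ground state and the criterion
$\sin2\omega_j\tau\to0$, but we assume none of the results proved there. Our
main observation is that one number per mode is enough. Up to factors bounded
away from zero, the numbers $\sin2\omega_j\tau$ are Fourier coefficients of a
single function on $\Sigma\times\Sigma$, obtained by differentiating the
difference of the two-point functions at time zero. Bessel's inequality
therefore replaces the auxiliary operator and its spectral analysis, and an
exact identity replaces the asymptotics. The eigenvectors of the commutator are
not needed either: like Brum and Fredenhagen~\cite{BF}, we work with its
modulus, which can be read off from a $2\times2$ matrix. The last step reduces
to adding up lengths of intervals.

The proof is complete at the end of Section~\ref{sect:SJ}.
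Section~\ref{sect:exc} goes beyond the original theorem and shows that the
exceptional set is discrete. It also exhibits Hadamard S-J states on the
$3$-sphere, at a mass overlooked in the treatment of that example
in~\cite{FV12}. Thus the exceptions permitted by the theorem, whose status was
noted as open in~\cite{FL}, can really occur.

\section{The Quantized Scalar Field on Ultrastatic Slabs}

We begin by fixing notation and stating the standard facts that will be used.

\subsection{Klein--Gordon equation}

Let $(\Sigma,h)$ be a smooth compact Riemannian manifold without boundary, of
any dimension $d\ge1$, and let $m>0$. For $\tau>0$, the slab
$M_\tau=(-\tau,\tau)\times\Sigma$ carries the metric $dt^2-h$. Its
Klein--Gordon operator is $\partial_t^2+K$, where $K=-\triangle+m^2$. We choose
an orthonormal basis of $L^2(\Sigma)$ consisting of smooth real functions
$\psi_j$, $j\in\NN=\{1,2,\ldots\}$, with
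\[
K\psi_j=\omega_j^2\psi_j,\qquad m\le\omega_1\le\omega_2\le\cdots\to\infty
\]
(see~\cite[Ch.~8]{Taylor}). Then $L^2(M_\tau)$ is the orthogonal sum of the
subspaces $L^2(-\tau,\tau)\otimes\psi_j$. If an operator $B$ acts on the $j$th
summand as an integral operator $B_j$, for each $j$, we call the kernels
$B_j(t,t')$ the \emph{mode kernels} of $B$, and also of the bilinear form
$(F,F')\mapsto\langle\overline F,BF'\rangle$.

Let $\Ett$ be the advanced-minus-retarded Green operator. On each summand the
field equation is that of a harmonic oscillator, so $\Ett$ has mode kernels
\begin{equation}\label{eq:E}
E_j(t,t')=\frac{\sin\omega_j(t'-t)}{\omega_j}
=\frac{C_j(t)S_j(t')-S_j(t)C_j(t')}{\omega_j},
\end{equation}
where $C_j(t)=\cos\omega_jt$ and $S_j(t)=\sin\omega_jt$.

\subsection{Quasifree and Hadamard states}

A quasifree state is specified by its two-point function. This is a
distributional bisolution $W$ of the field equation on $M_\tau\times M_\tau$
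such that
\[
W(\overline F,F)\ge0,\qquad
W(F,F')-W(F',F)=i\langle\overline F,\Ett F'\rangle
\]
for all test functions $F,F'$. About the Hadamard condition we need two facts,
which are also the ones used in~\cite{FV12}.
\begin{itemize}
\item[(H1)] The two-point functions of two Hadamard states differ by a smooth
function on $M_\tau\times M_\tau$~\cite{KayWald,Radzikowski}.
\item[(H2)] The ground state on $\RR\times\Sigma$ is
Hadamard~\cite{FNW,SV}, and hence so is its restriction to $M_\tau$.
\end{itemize}
The two-point function $W_H$ of this restriction has mode kernels
\begin{equation}\label{eq:H}
\frac{e^{-i\omega_j(t-t')}}{2\omega_j}
=\frac{C_j(t)C_j(t')+S_j(t)S_j(t')}{2\omega_j}+\frac i2E_j(t,t').
\end{equation}

\section{S-J States on Ultrastatic Slabs}\label{sect:SJ}

\subsection{Mode representation of $W_{SJ}$}

Let $c_j,s_j\in(0,\sqrt{2\tau}\,]$ be the norms of $C_j$ and $S_j$ in
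$L^2(-\tau,\tau)$. They satisfy
\begin{equation}\label{eq:cs}
\omega_j(c_j^2-s_j^2)=\omega_j\int_{-\tau}^{\tau}\cos2\omega_jt\,dt
=\sin2\omega_j\tau .
\end{equation}
The functions $C_j/c_j$ and $S_j/s_j$ are orthonormal, since one is even and
the other odd. By~\eqref{eq:E}, the operator $E_j$ vanishes on their orthogonal
complement, and on their span it has the matrix
\[
\frac{c_js_j}{\omega_j}\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
As $c_js_j/\omega_j\le2\tau/m$, the operator $A=i\Ett$ extends to a bounded
self-adjoint operator on $L^2(M_\tau)$. The matrix is a positive multiple of a
rotation, so $|A|=(A^*A)^{1/2}$ acts on the $j$th summand as $c_js_j/\omega_j$
times the orthogonal projection onto the span. That is,
\begin{equation}\label{eq:mod}
|A|_j(t,t')=\frac1{\omega_j}\left(\frac{s_j}{c_j}\,C_j(t)C_j(t')
+\frac{c_j}{s_j}\,S_j(t)S_j(t')\right).
\end{equation}

The \emph{S-J state} is the quasifree state defined by the positive part of
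$A$,
\[
W_{SJ}(F,F')=\tfrac12\langle\overline F,(|A|+A)F'\rangle .
\]
This is a two-point function: it is positive because $|A|+A\ge0$, it has the
right antisymmetric part because~\eqref{eq:mod} is symmetric, and it is a
bisolution because $\ker|A|=\ker A$. In the difference $D=W_{SJ}-W_H$ the terms
$\frac i2E_j$ cancel, and~\eqref{eq:H} and~\eqref{eq:mod} leave the mode
kernels
\begin{equation}\label{eq:D}
D_j(t,t')=\frac{s_j-c_j}{2\omega_j}
\left(\frac{C_j(t)C_j(t')}{c_j}-\frac{S_j(t)S_j(t')}{s_j}\right).
\end{equation}

\subsection{Failure of the Hadamard property}

If the S-J state is Hadamard, then $D$ is smooth by (H1) and (H2). Let us
assume only that $D$ is $C^2$ on $M_{\tau'}\times M_{\tau'}$ for some
$0<\tau'\le\tau$. For $|t|,|t'|<\tau'$ we then have
\[
D_j(t,t')=\int_{\Sigma\times\Sigma}D(t,\ux;t',\ux')\,
\psi_j(\ux)\psi_j(\ux')\,d{\rm vol}_h(\ux)\,d{\rm vol}_h(\ux'),
\]
because both sides are continuous and both give
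$D(f\otimes\psi_j,g\otimes\psi_j)$ when integrated against test functions
$f(t)g(t')$. As $\Sigma$ is compact, we may differentiate twice in $t$ under
the integral. Write $\Phi(\ux,\ux')=(\partial_t^2D)(0,\ux;0,\ux')$.
By~\eqref{eq:D} and~\eqref{eq:cs},
\begin{equation}\label{eq:key}
\langle\psi_j\otimes\psi_j,\Phi\rangle=(\partial_t^2D_j)(0,0)
=\frac{\omega_j(c_j-s_j)}{2c_j}
=\frac{\sin2\omega_j\tau}{2c_j(c_j+s_j)} .
\end{equation}
The last denominator is at most $8\tau$. The function $\Phi$ is continuous,
hence in $L^2(\Sigma\times\Sigma)$, and the $\psi_j\otimes\psi_j$ are
orthonormal. Bessel's inequality now gives the following.

\begin{Prop}\label{prop:nec}
If $W_{SJ}-W_H$ is $C^2$ on $M_{\tau'}\times M_{\tau'}$ for some
$0<\tau'\le\tau$, then $\sum_j\sin^22\omega_j\tau<\infty$. In particular,
$\tau$ belongs to
\[
G=\{\tau\in\RR:\ \sin2\omega_j\tau\to0\ \text{as}\ j\to\infty\}.
\]
\end{Prop}

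It remains to see that $G$ is a null set. This is a form of the classical
Cantor--Lebesgue theorem (cf.~\cite[Ch.~IX]{Zygmund}), and a familiar counting
argument proves it directly. Fix $T>0$ and $0<\varepsilon<1$, and let $I_j$ be
the set of $\tau\in(0,T)$ for which $2\omega_j\tau/\pi$ is within
$\varepsilon/2$ of an integer. This condition has period
$\pi/(2\omega_j)\le\pi/(2m)$ in $\tau$ and holds on a fraction $\varepsilon$ of
each period. Hence $I_j$ has measure at most $\varepsilon(T+\pi/(2m))$. The
same bound holds for the increasing union $\bigcup_N\bigcap_{j\ge N}I_j$, which
contains $G\cap(0,T)$. Since $\varepsilon$ and $T$ are arbitrary, we have
proved the theorem of Fewster and Verch.

\begin{Thm}\label{thm:main}
For every compact $(\Sigma,h)$ and every $m>0$, the values of $\tau>0$ at which
the S-J state on $M_\tau$ is Hadamard form a Lebesgue null set. Indeed, for
almost every $\tau>0$, the difference $W_{SJ}-W_H$ is not $C^2$ on
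$M_{\tau'}\times M_{\tau'}$ for any $0<\tau'\le\tau$.
\end{Thm}

The proof of the second assertion used nothing about $K$ except a real
orthonormal eigenbasis and a positive lower bound on the frequencies. It
therefore applies unchanged to any other operator with these properties.

\section{The Exceptional Set}\label{sect:exc}

\subsection{Discreteness}

With a little geometry, the counting argument can be replaced by one that uses
no measure theory and gives much more. The inequality
\begin{equation}\label{eq:sub}
|\sin(x\pm y)|\le|\sin x|+|\sin y|
\end{equation}
shows that $G$ is an additive subgroup of $\RR$. Groups of this kind are well
known in harmonic analysis as characterized subgroups~\cite{DDG}, and the idea
that slow growth of the frequencies forces them to be countable goes back to
Eggleston~\cite{Eggleston}. In our case the frequencies have bounded gaps, as a
standard WKB trial function shows.

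\begin{Thm}\label{thm:discrete}
There is a number $\tau_0\ge0$, depending only on $(\Sigma,h)$, such that
$G=\tau_0\ZZ$. Consequently, the S-J state on $M_\tau$ can be Hadamard only if
$\tau_0>0$ and $\tau\in\tau_0\NN$.
\end{Thm}
{\em Proof}. Let $r$ be the distance from a point of $\Sigma$. On a small
punctured ball about that point, $r$ is smooth and $|\nabla r|=1$. Choose a
smooth function $a$ with compact support in the punctured ball and with
$\|a\|=1$ in $L^2(\Sigma)$. For $\lambda\ge1$, the unit vector
$u=ae^{i\lambda r}$ satisfies
\[
(K-\lambda^2)u=e^{i\lambda r}
\bigl(Ka-i\lambda(2\nabla r\cdot\nabla a+a\triangle r)\bigr),
\]
so $\|(K-\lambda^2)u\|\le\Lambda\lambda$ for a constant $\Lambda>0$ independent
of $\lambda$. Expanding $u$ in the $\psi_j$ gives
$\min_j|\omega_j^2-\lambda^2|\le\Lambda\lambda$. Thus every $\lambda\ge1$ lies
within $\Lambda$ of some $\omega_j$.

Now let $0<\tau\le\pi/(8\Lambda)$, and take $\lambda=(n+\frac12)\pi/(2\tau)$
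for large $n\in\NN$. We obtain arbitrarily large $\omega_j$ for which
$2\omega_j\tau$ is within $\pi/4$ of an odd multiple of $\pi/2$, so that
$|\sin2\omega_j\tau|\ge1/\sqrt2$. Hence the subgroup $G$ does not meet
$(0,\pi/(8\Lambda)]$, and must be of the form $\tau_0\ZZ$.

Finally, the frequencies $\tilde\omega_j$ for another mass $\tilde m$ obey
\begin{equation}\label{eq:mass}
\omega_j-\tilde\omega_j=\frac{m^2-\tilde m^2}{\omega_j+\tilde\omega_j}\to0,
\end{equation}
so $G$ does not depend on the mass. The last assertion of the theorem follows
from Proposition~\ref{prop:nec}. \hfill$\Box$

\subsection{Dependence on the mass}

Although $G$ does not depend on the mass, the Hadamard property does.

\begin{Prop}\label{prop:mass}
For a given $(\Sigma,h)$, there is at most one $m>0$ for which the S-J state on
some slab $M_\tau$ is Hadamard.
\end{Prop}
{\em Proof}. When $D$ is smooth we may take two more $t$-derivatives
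in~\eqref{eq:key}. This multiplies the right-hand side by $-\omega_j^2$, so
Bessel's inequality gives $\omega_j^2\sin2\omega_j\tau\to0$.

Suppose that $(m,\tau)$ and $(\tilde m,\tilde\tau)$ both yield Hadamard states.
By Theorem~\ref{thm:discrete}, some $T>0$ is an integer multiple of both $\tau$
and $\tilde\tau$. By~\eqref{eq:sub}, both $\omega_j\sin2\omega_jT$ and
$\tilde\omega_j\sin2\tilde\omega_jT$ tend to zero. Since
$\tilde\omega_j/\omega_j\to1$, another use of~\eqref{eq:sub} gives
\[
\omega_j\sin\bigl(2(\omega_j-\tilde\omega_j)T\bigr)\to0 .
\]
By~\eqref{eq:mass} the limit is $(m^2-\tilde m^2)T$, so $m=\tilde m$.
\hfill$\Box$

\medskip
We finish with the two examples considered in~\cite{FV12}. In both we use that
$\sin n\theta\to0$ as $n\to\infty$ if and only if $\theta\in\pi\ZZ$, which
follows from $|\sin\theta|\le|\sin(n+1)\theta|+|\sin n\theta|$.

\paragraph{Toroidal spatial section}
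Here we follow~\cite{FV12}. The frequencies of the flat torus
$\RR^3/(L\ZZ)^3$ include sequences $2\pi n/L+o(1)$ and $2\sqrt2\,\pi n/L+o(1)$.
If $\tau\in G$, then both $4\tau/L$ and $4\sqrt2\,\tau/L$ are integers, so
$\tau=0$. Hence no slab has a Hadamard S-J state, whatever the mass.

\paragraph{Spherical spatial section}
On the round $3$-sphere of radius $R$, the distinct eigenvalues of $-\triangle$
are $(n^2-1)/R^2$, $n\in\NN$. For $m=1/R$ the frequencies are exactly $n/R$, so
$G=\frac12\pi R\,\ZZ$. At each positive $\tau\in G$, every $\sin2\omega_j\tau$
vanishes. Then $c_j=s_j$ for all $j$ by~\eqref{eq:cs}, and $W_{SJ}=W_H$
by~\eqref{eq:D}, so the S-J state is Hadamard. Proposition~\ref{prop:mass}
excludes all other masses, and we obtain a complete answer.

\begin{Prop}\label{prop:sphere}
If $\Sigma$ is the round $3$-sphere of radius $R$, the S-J state on $M_\tau$ is
Hadamard if and only if $mR=1$ and $2\tau/(\pi R)\in\NN$. In that case it is
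the restriction of the ground state.
\end{Prop}

In~\cite[Sec.~4.2]{FV12} and~\cite[Theorem~3]{Fewster18} (we refer to the arXiv
versions) it is stated that the sphere admits no exceptional $\tau$. That
statement needs the proviso $mR\ne1$, because the asymptotic formula on which
it rests contains the factor $(mR)^2-1$. At $mR=1$ the field equation is that
of the massless conformally coupled field on the Einstein static universe.

\section{Conclusion}

The generic failure of the Hadamard condition for S-J states on ultrastatic
slabs comes down to the identity~\eqref{eq:key}, Bessel's inequality and the
smallness of the set $G$. Since $G$ is a discrete group, the failure occurs for
all sufficiently thin slabs, and for all but finitely many $\tau$ in any
bounded interval. For every mass but at most one, it occurs for all $\tau$. The
spherical example shows that the remaining exceptions cannot be removed from a
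general statement. We have not revisited the separate results of~\cite{FV12} on
purity and on unitary inequivalence.

\end{document}
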